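\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\step}[1]{\par\smallskip\noindent\textit{#1}\enspace}

\title{A Short Proof of Global Bifurcation\\ for Periodic Gravity Waves with a Density Jump}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fan, Mao and Wang recently proved that periodic gravity waves in two stably stratified layers, bifurcating from a transverse positive fundamental root, form a continuum that either meets a second laminar flow or approaches horizontal stagnation. We give a short proof of their theorems. We first show that the pressure, corrected by a piecewise linear function of the streamfunction, takes its minimum on the free surface. This bounds the speed in both layers for arbitrary constant vorticities, with no two-phase monotonicity formula and no prior separation of the boundaries. We next obtain the crest-to-trough monotonicity from the gap between the first two eigenvalues of the linearized problem on odd functions, with no estimates at corners. The second argument also sharpens the result: the bilateral component is always the union of its two orientations, and each laminar flow on it is a positive fundamental root.
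\end{abstract}

\noindent\textbf{Key words.} periodic water waves, density jump, global bifurcation, pressure estimate, principal eigenvalue

\smallskip
\noindent\textbf{MSC codes.} 35Q31, 35R35, 76B15

\section{Problem and main conclusions}

A layer of light fluid with a free surface lies on a layer of heavier fluid above a flat bed. Each layer has constant vorticity and a prescribed flux. Across the interface the pressure is continuous, but the speed jumps. A global theory of periodic waves in this setting has to answer two questions. Does a positive lower bound on the horizontal relative speed control the whole wave? Does the shape with one crest and one trough persist along a connected family?

For a single fluid, Constantin and Strauss \cite{CS} constructed a global continuum and propagated its monotonicity by maximum principles, including a corner lemma. V\u{a}rv\u{a}ruc\u{a} \cite{V} bounded the pressure from below, and hence the speed from above, by adding to the pressure a multiple of the streamfunction. Chen, Walsh and Wheeler \cite{CWW} extended this estimate to continuous stratification. For two layers, Sinambela \cite{S} pointed out that the jump in velocity obstructs that argument. He bounded the speed of solitary waves near the interface by the two-phase monotonicity formula of \cite{ACF,CJK}.

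The periodic two-layer problem was solved by Fan, Mao and Wang \cite{FMW}, and theirs is the only earlier proof known to us. Their speed bound also rests on the monotonicity formula. To apply it they separate the interface from the bed by comparison functions, and from the surface by disk averages. Their nodal theory uses barriers at three kinds of corners, a separate continuation argument for one orientation, and a limit analysis at laminar flows. We prove the three principal theorems of \cite[Section~1.3]{FMW} without these steps. The criteria in \cite{FMW} for the number of fundamental roots concern the hypotheses of those theorems, and we do not revisit them.

Three observations shorten the proof. First, the multiple of the streamfunction added to the pressure may differ in the two layers. At a minimum on the interface, the upper layer bounds the curvature from below and the lower layer bounds it from above. A large upper multiple makes the two bounds incompatible. The common curvature is used in \cite[Section~6.5]{FMW} for a different pressure function, under conditions that restrict positive vorticity; no such condition is needed here. Second, the streamline slope is an odd null function of the linearized problem. Since the first odd eigenvalue is simple, zero cannot pass from the first eigenvalue to a higher one along a connected set of waves. Kozlov \cite{K} uses the link between monotonicity and spectrum in the opposite direction for homogeneous waves, and the absence of odd crossings is seen numerically for Stokes waves in \cite{DS}. Finally, the slope and the pressure satisfy a first-order elliptic system across the interface, so one linear lemma gives all the regularity.

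We retain several ideas of \cite{FMW} and prove them again below: the surface-mean parameter, the dispersion and crossing calculations, reflection at the outer boundaries, the removal of distant laminar flows before continuation, the folding of one orientation onto the other, and the two depth bounds that control the Bernoulli constant. We quote only linear elliptic theory \cite{D,GT} and abstract bifurcation theory \cite{BT,CR,SW}.

\subsection{The height equation}

\begin{definition}
Fix $g>0$, densities $\rho_->\rho_+>0$, vorticities $\gamma_\pm\in\R$, labels $p_0<p_I<0$ and $\alpha\in(0,1)$. Put $r=\rho_+/\rho_-$, $\delta=1-r$, $\T=\R/2\pi\mathbb Z$ and
\[
I_-=(p_0,p_I),\qquad I_+=(p_I,0),\qquad \Omega_\pm=\T\times I_\pm,\qquad \Omega=\T\times(p_0,0).
\]
We regard $\rho$ and $\gamma$ as step functions of $p$ and set $b(p)=\int_0^p\gamma$. The traces of $f(q,p)$ at $p=0$ and $p=p_I$ are $f_S$ and $f_I$, and $[f]$ is the upper minus the lower trace at $p_I$. The norm $|f|_{j,\beta}$ is the larger of the two $C^{j,\beta}(\overline\Omega_\pm)$ norms. With all functions even in $q$, let
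\begin{gather*}
X=\{h\in C(\overline\Omega):|h|_{2,\alpha}<\infty,\ h(\cdot,p_0)=0\},\qquad
\mathcal U=\{h\in X:h_p>0\text{ on }\overline\Omega_\pm\},\\
Y=C^{0,\alpha}(\overline\Omega_+)\times C^{0,\alpha}(\overline\Omega_-)\times C^{1,\alpha}(\T)^2 .
\end{gather*}
\end{definition}

For $(Q,h)\in\R\times\mathcal U$ define the speed and the pressure by
\begin{equation}\label{speed}
\sigma=\frac{\sqrt{1+h_q^2}}{h_p},\qquad P=\rho\Big(\frac Q2+b-gh-\frac{\sigma^2}2\Big).
\end{equation}
The wave problem is $\mathcal F(Q,h)=0$, where the real analytic map $\mathcal F:\R\times\mathcal U\to Y$ has components
\begin{equation}\label{model}
\mathcal F_\pm=(h_q/h_p)_q-(\sigma^2/2)_p+\gamma_\pm,\qquad \mathcal F_S=P_S/\rho_+,\qquad \mathcal F_I=[P].
\end{equation}
The physical coordinates are $(x,y)=(q,h(q,p))$, with $y$ measured from the bed. The streamfunction is $\psi=-p$, so $\sigma=|\nabla\psi|$, and the horizontal relative speed is $c-u=1/h_p$. Written out, the two boundary conditions are
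\begin{equation}\label{bc}
\sigma_S^2=Q-2gh_S,\qquad \sigma_-^2=r\sigma_+^2+\delta\big(Q+2b(p_I)-2gh_I\big),
\end{equation}
where $\sigma_\pm$ are the one-sided speeds at the interface.

\subsection{Laminar flows and fundamental roots}

A solution is \emph{laminar} if $h=H(p)$. For $a=1/H_p$ the interior equation reads $(a^2)'=2\gamma$. With $\lambda=a(0)^2$ and $d_\pm=\int_{I_\pm}a^{-1}dp$, the problem is therefore equivalent to
\begin{equation}\label{laminar}
a^2=\lambda+2b\ \text{ on }I_+,\qquad a^2=\lambda+2b+2\delta gd_+\ \text{ on }I_-,\qquad Q=\lambda+2g(d_++d_-).
\end{equation}
Let $\mathcal I$ be the open set of $\lambda$ for which these expressions for $a^2$ are positive on the closed intervals. The laminar solutions form the analytic family $(Q(\lambda),H(\lambda))$, $\lambda\in\mathcal I$.

\begin{definition}
For $\lambda\in\mathcal I$ put $a_s=a(0)$, $a_\pm=a(p_I\pm)$ and
\begin{align*}
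\mathsf A_1&=a_s^2\coth d_+-\gamma_+a_s-g,\qquad \mathsf K_1=a_sa_+/\sinh d_+,\\
\mathsf D_1&=a_+^2\coth d_++\gamma_+a_++r^{-1}\big(a_-^2\coth d_--\gamma_-a_--\delta g\big),\qquad
\mathscr D_1=\mathsf A_1\mathsf D_1-\mathsf K_1^2 .
\end{align*}
We call $\lambda$ a \emph{positive fundamental root} if $\mathscr D_1(\lambda)=0$ and $\mathsf A_1(\lambda)>0$.
\end{definition}

The hypothesis for bifurcation at $z_*=(Q_*,H_*)=(Q(\lambda_*),H(\lambda_*))$ is
\begin{equation}\label{root}
\mathscr D_1(\lambda_*)=0,\qquad \mathsf A_1(\lambda_*)>0,\qquad \mathscr D_1'(\lambda_*)\ne0 .
\end{equation}
As in \cite{FMW}, the parameter and the amplitude are
\[
\kappa=Q-2g\overline h_S,\qquad \mathfrak b(h)=\frac1\pi\int_\T h_S\cos q\,dq,
\]
where the bar denotes the mean over $\T$. On the laminar family $\kappa=\lambda$.

\subsection{Main results}

\begin{definition}
Let $\Lambda$ be the set of laminar solutions, and let $\mathscr S$ be the closure in $\R\times\mathcal U$ of the nonlaminar solutions. Let $\mathscr S^+$ be the closure there of the nonlaminar solutions with $h_q\le0$ for $0\le q\le\pi$. The connected components of $\mathscr S$ and $\mathscr S^+$ through $z_*$ are the \emph{bilateral} component $\mathcal C$ and the \emph{oriented} component $\mathcal C^+$. Translation by $\pi$ in $q$ is denoted by $T$. For a solution put $M=\max h_p=1/\min(c-u)$ and $H_{\max}=\max h_S$, and let $d_*$ be the physical distance from the interface to the union of the surface and the bed.
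\end{definition}

\begin{theorem}\label{thm:local}
Assume \eqref{root}. There is a unique profile $m_*(p)$ with $m_*(0)=1$ such that $\varphi_*=m_*\cos q$ lies in the kernel of $D_h\mathcal F(z_*)$, and $m_*>0$ on $(p_0,0]$. The nonlaminar solutions near $z_*$ are exactly the points $(Q(s),h(s))$, $0<|s|<\varepsilon$, of one analytic curve through $z_*$, parametrized by $s=\mathfrak b(h(s))$. Along it $h(-s)=Th(s)$, the functions $\kappa(s)$ and $Q(s)$ are even, and
\[
\kappa(s)=\lambda_*+O(s^2),\qquad Q(s)=Q_*+O(s^2),\qquad h(s)=H_*+s\varphi_*+O_X(s^2).
\]
\end{theorem}

\begin{theorem}\label{thm:compact}
For every $K>0$ the set $\mathscr S\cap\{M\le K\}$ is compact in $\R\times X$. On this set
\begin{equation}\label{controls}
d_*\ge d_K,\qquad 0<Q,\qquad Q+\max|h_q|+\max|\nabla\psi|\le C_K .
\end{equation}
The maxima are over both closed layers, and the positive constants depend only on $K$ and the data.
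\end{theorem}

\begin{theorem}\label{thm:global}
Assume \eqref{root}. Then $z_*\in\mathscr S^+\subset\mathscr S$, and
\begin{equation}\label{halves}
\mathcal C=\mathcal C^+\cup T\mathcal C^+,\qquad \mathcal C^+\cap T\mathcal C^+=\mathcal C\cap\Lambda .
\end{equation}
The parameter of every laminar flow on $\mathcal C$ is a positive fundamental root. Every nonlaminar member of $\mathcal C^+$ satisfies
\begin{equation}\label{strict}
h_q(q,p)<0\qquad(0<q<\pi,\ p_0<p\le0).
\end{equation}
The sublevels $M\le K$ of $\mathcal C$ and $\mathcal C^+$ are compact and obey \eqref{controls}. Moreover $\mathcal C^+$, and hence $\mathcal C$, contains at least one of the following:
\begin{enumerate}
\item[\rm(i)] a laminar flow at a positive fundamental root $\lambda_1\ne\lambda_*$;
\item[\rm(ii)] a sequence along which $\min(c-u)=1/M\to0$.
\end{enumerate}
If $\lambda_*$ is the only positive fundamental root in $\mathcal I$, then {\rm(ii)} holds and $\mathcal C^+\cap T\mathcal C^+=\{z_*\}$.
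\end{theorem}

Theorem~\ref{thm:global} contains both global theorems of \cite{FMW}. There a laminar return on $\mathcal C$ is allowed at any wave number $k\ge1$, and the decomposition of $\mathcal C$ is obtained when the root is unique. Their assumption $\gamma_+\ne\gamma_-$ is not needed.

\section{The linearized problem and its spectrum}

We attach a symmetric form to every height in $\mathcal U$. Its first eigenvalue on odd functions determines both the kernel at the base flow and the shape of large waves.

\subsection{The principal odd eigenvalue}

The derivative $L_h=D_h\mathcal F(Q,h)$ is
\begin{equation}\label{lin}
L_hu=\Big(\dv(A\nabla u)|_{\Omega_\pm},\ \big((A\nabla u)_2-gu\big)_S,\ \big[\rho(A\nabla u)_2-\rho gu\big]\Big),\quad
A=\begin{pmatrix}h_p^{-1}&-h_qh_p^{-2}\\-h_qh_p^{-2}&(1+h_q^2)h_p^{-3}\end{pmatrix}.
\end{equation}
Here $\det A=h_p^{-4}$ and
\begin{equation}\label{square}
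A\xi\cdot\xi=h_p^{-1}(\xi_1-h_q\xi_2/h_p)^2+h_p^{-3}\xi_2^2 .
\end{equation}
Let $V=\{v\in H^1(\Omega):v(\cdot,p_0)=0\}$. For $u,v\in V$ and $f=(f_\pm,f_S,f_I)$ set
\begin{gather*}
B_h(u,v)=\int_\Omega\rho\big(A\nabla u\cdot\nabla v-g(uv)_p\big),\\
\langle f,v\rangle=-\sum_\pm\rho_\pm\int_{\Omega_\pm}f_\pm v+\int_\T(\rho_+f_Sv_S-f_Iv_I).
\end{gather*}
The gravity term involves only traces:
\begin{equation}\label{traces}
\int_\Omega\rho\,(uv)_p=\int_\T\big(\rho_+u_Sv_S+(\rho_--\rho_+)u_Iv_I\big).
\end{equation}
Thus integration by parts gives $\langle L_hu,v\rangle=B_h(u,v)$ whenever $u\in V$ is $C^2$ on each closed layer, whatever its parity.

Let $V_o$ be the subspace of $V$ odd in $q$. For large $C$ the form $B_h+C\|\cdot\|_{L^2}^2$ is coercive. Hence $B_h$ has eigenvalues $\nu_1(h)\le\nu_2(h)\le\cdots$ on $V_o$ relative to $L^2(\Omega)$, counted with multiplicity. Put $\Omega^o=(0,\pi)\times(p_0,0]$.

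\begin{lemma}\label{lem:gap}
The functions $\nu_j$ are continuous on $\mathcal U$, and $\nu_1<\nu_2$. An eigenfunction belongs to $\nu_1$ if and only if it has one strict sign on $\Omega^o$.
\end{lemma}

\begin{proof}
For $\tilde h$ near $h$, the form $B_{\tilde h}+C\|\cdot\|_{L^2}^2$ lies between $1-\epsilon$ and $1+\epsilon$ times $B_h+C\|\cdot\|_{L^2}^2$. The min--max principle gives continuity.

For odd $u,v$ the integrand of $B_h$ is even, so we may work on $0<q<\pi$ with zero lateral data. There an eigenfunction is a weak solution of
\[
\dv(\rho A\nabla u-u\mathbf e)+\mathbf e\cdot\nabla u+\nu u=0,\qquad \mathbf e=(0,g\rho),
\]
with the natural condition at $p=0$. With $\Sigma=\operatorname{diag}(1,-1)$, reflect $(u,\rho A,\mathbf e)$ across $p=0$ to $(u,\Sigma\rho A\Sigma,\Sigma\mathbf e)$. We obtain a uniformly elliptic equation with bounded coefficients on $(0,\pi)\times(p_0,-p_0)$, in which the interface and the surface are interior. Its solutions are continuous, and by Harnack's inequality a nonnegative one is positive or identically zero \cite[Theorems~8.20 and~8.22]{GT}.

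If $u$ minimizes the Rayleigh quotient on the half-period, so does $|u|$. Hence $|u|>0$ on $\Omega^o$, and $u$ has one strict sign there. Two functions of strict sign cannot be orthogonal. This proves both simplicity and the converse.
\end{proof}

\subsection{Fundamental roots and their crossing}

\begin{lemma}\label{lem:root}
A parameter $\lambda\in\mathcal I$ is a positive fundamental root if and only if $\nu_1(H(\lambda))=0$. Under \eqref{root}, the profile $m_*$ of Theorem~\ref{thm:local} exists, is unique and is positive above the bed. The function $m_*\sin q$ spans the null space of $B_{H_*}$ on $V_o$, and
\begin{equation}\label{cross}
\big\langle\partial_\lambda L_{H(\lambda)}\varphi_*,\varphi_*\big\rangle\big|_{\lambda=\lambda_*}\ne0 .
\end{equation}
\end{lemma}

\begin{proof}
At a laminar flow $A=\operatorname{diag}(a,a^3)$, so the interior equation for $m(p)\cos q$ is $(a^3m')'=am$. In a layer of depth $d$, let $t$ be the height above its bottom. Then $a_t=\gamma$, and $Z=am$ satisfies $Z_{tt}=Z$ and $a^3m'=aZ_t-\gamma Z$. Therefore
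\[
Z(t)=\frac{Z(0)\sinh(d-t)+Z(d)\sinh t}{\sinh d}.
\]
So there is exactly one layerwise solution $m$ with values $0,\zeta,\xi$ at $p_0,p_I,0$. It is positive above the bed if $\xi,\zeta>0$. Substitution in \eqref{lin} gives
\begin{equation}\label{mode}
L_{H(\lambda)}(m\cos q)=\big(0,\ 0,\ \mathsf A_1\xi-\mathsf K_1\zeta,\ \rho_+(\mathsf K_1\xi-\mathsf D_1\zeta)\big)\cos q,
\end{equation}
and the same holds with $\sin q$. Since $\mathsf K_1>0$, the right side vanishes for some $\xi,\zeta>0$ exactly when $\lambda$ is a positive fundamental root. At such a root $\xi=1$ forces $\zeta=\mathsf A_1/\mathsf K_1$. The resulting null function $m\sin q$ is positive on $\Omega^o$. By Lemma~\ref{lem:gap}, $\nu_1=0$ and $m\sin q$ spans the null space.

Conversely, let $\nu_1=0$ with eigenfunction $u>0$ on $\Omega^o$. Then $m(p)=\int_\T u\sin q\,dq$ is positive above the bed. Testing with $\phi(p)\sin q$ gives $\int\rho(a^3m'\phi'+am\phi-g(m\phi)')\,dp=0$ whenever $\phi(p_0)=0$. This says that $m$ is a layerwise solution for which \eqref{mode} vanishes, so $\lambda$ is a positive fundamental root.

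For \eqref{cross}, freeze $\xi=1$ and $\zeta=m_*(p_I)$, and let $\varphi_\lambda=m\cos q$ be the corresponding function at $\lambda$. By \eqref{mode},
\[
\langle L_{H(\lambda)}\varphi_\lambda,\varphi_*\rangle=\pi\rho_+(\mathsf A_1-2\mathsf K_1\zeta+\mathsf D_1\zeta^2).
\]
Differentiate at $\lambda_*$. The term $B_{H_*}(\partial_\lambda\varphi_\lambda,\varphi_*)$ vanishes because $B_{H_*}$ is symmetric and $L_{H_*}\varphi_*=0$. At the root $\mathsf D_1\zeta=\mathsf K_1$ and $\mathsf D_1\zeta^2=\mathsf A_1$. Thus the pairing in \eqref{cross} equals $\pi\rho_+\mathscr D_1'/\mathsf D_1\ne0$.
\end{proof}

\section{Regularity across the interface}

One coercive linear problem gives the Fredholm property and reduces compactness to pointwise bounds on $h_p$ and $\sigma$.

\subsection{Linear estimates and the Fredholm index}

\begin{lemma}\label{lem:linear}
Let $\mathbf C$ be a measurable symmetric matrix field with $N^{-1}\le\mathbf C\le N$, and let $G$ be a bounded vector field. There is a unique $u\in V$ with
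\begin{equation}\label{weak}
\int_\Omega(\mathbf C\nabla u-G)\cdot\nabla v=0\qquad(v\in V).
\end{equation}
\begin{enumerate}
\item[\rm(a)] For some $\beta=\beta(N)\in(0,1)$ we have $|u|_{0,\beta}\le C(N)\|G\|_\infty$. The same holds if $V$ is replaced by $\widetilde V=\{v\in H^1(\Omega):v_S=0\}$.
\item[\rm(b)] If $j\in\{0,1\}$, $0<\beta<1$ and $|\mathbf C|_{j,\beta}\le N$, then $|u|_{j+1,\beta}\le C(N,\beta)|G|_{j,\beta}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Lax--Milgram theorem gives $u$, with $\|u\|_{H^1}\le C\|G\|_\infty$. Reflect $(u,\mathbf C,G)$ to $(\pm u,\Sigma\mathbf C\Sigma,\pm\Sigma G)$, with the minus sign at the Dirichlet boundary and the plus sign at the other. Then $\dv(\mathbf C\nabla u)=\dv G$ on a neighborhood of $\overline\Omega$. Part (a) is now the interior De Giorgi--Nash estimate \cite[Theorem~8.24]{GT}.

For (b) we use Dong's interior Schauder estimate \cite[Corollary~2.7]{D}. It applies to weak solutions when $\mathbf C$ and $G$ are $\beta$-H\"older in $q$, uniformly in $p$. It bounds the full $C^{0,\beta}$ norms of $u_q$ and $F_2$, where $F=\mathbf C\nabla u-G$, by a constant times the sum of $\|u\|_{L^2}$ and the partial H\"older norm of $G$. In each layer
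\begin{equation}\label{up}
u_p=(F_2+G_2-\mathbf C_{21}u_q)/\mathbf C_{22},
\end{equation}
which proves the case $j=0$. For $j=1$, apply this case to difference quotients in $q$. Their data are bounded in $|\cdot|_{0,\beta}$, so $|u_q|_{1,\beta}$ and $|\partial_qF|_{0,\beta}$ are bounded. Since $\partial_pF_2=-\partial_qF_1$, so is $|F_2|_{1,\beta}$, and \eqref{up} bounds $|u_p|_{1,\beta}$.
\end{proof}

\begin{proposition}\label{prop:fredholm}
For every $h\in\mathcal U$, the operator $L_h:X\to Y$ is Fredholm of index zero.
\end{proposition}

\begin{proof}
The terms containing $g$ in \eqref{lin} are compact. We show that the remaining operator $L^0$ is invertible. Given $f\in Y$, solve $\Delta\phi_\pm=f_\pm$ in $\Omega_\pm$ with zero Dirichlet data. Put $F=\nabla\phi_\pm+(0,c_\pm(q))$ on $\Omega_\pm$, choosing $c_\pm\in C^{1,\alpha}(\T)$ so that $(F_2)_S=f_S$ and $[\rho F_2]=f_I$. Then $L^0u=f$ is \eqref{weak} with $\mathbf C=\rho A$ and $G=\rho F$. Lemma~\ref{lem:linear}(b) gives a unique solution with $|u|_{2,\alpha}<\infty$, and uniqueness makes it even.
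\end{proof}

\subsection{The slope, the pressure and compactness}

\begin{proposition}\label{prop:regular}
Every solution satisfies $h_q\in V_o$ and
\begin{equation}\label{slope}
B_h(h_q,v)=0\qquad(v\in V).
\end{equation}
For each $N$, the solutions with $h_p\le N$ and $\sigma\le N$ form a compact subset of $\R\times X$.
\end{proposition}

\begin{proof}
Both $h_q$ and $P$ are continuous and piecewise $C^1$, so $h_q\in V_o$ and $P\in\widetilde V$. Write $\xi^\perp=(-\xi_2,\xi_1)$. Since $A\nabla h_q=\partial_q(h_q/h_p,-\sigma^2/2)$, equations \eqref{speed} and \eqref{model} give
\begin{equation}\label{conj}
\rho A\nabla h_q=(\nabla P+\rho g\nabla h)^\perp,\qquad\text{that is,}\qquad
\rho^{-1}h_p^4A(\nabla P+\rho g\nabla h)=-(\nabla h_q)^\perp .
\end{equation}
For $f\in\widetilde V$ and $v\in V$ we have $\int_\Omega(\nabla f)^\perp\cdot\nabla v=0$, by integration by parts and density. The first form of \eqref{conj} therefore yields
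\[
\int_\Omega\rho A\nabla h_q\cdot\nabla v=g\int_\Omega\rho(h_qv_p-h_pv_q)=g\int_\Omega\rho(h_qv)_p,
\]
which is \eqref{slope}. By \eqref{traces}, it means that $h_q$ solves \eqref{weak} with
\[
\mathbf C=\rho A,\qquad G=\big(0,\ g\rho_+h_q(q,0)+g(\rho_--\rho_+)h_q(q,p_I)\mathbf 1_{\Omega_-}\big).
\]
The second form shows that $P$ solves \eqref{weak} on $\widetilde V$ with $\mathbf C=\rho^{-1}h_p^4A$ and $G=-gh_p^4A\nabla h$.

Suppose now that $h_p,\sigma\le N$. Then $h_p,\sigma\ge1/N$ and $|h_q|\le N^2$, and $Q$ is bounded by \eqref{bc}. Lemma~\ref{lem:linear}(a) gives $\beta$ such that
\begin{equation}\label{boot}
|h|_{j,\beta}+|h_q|_{j,\beta}+|P|_{j,\beta}\le C(N)
\end{equation}
holds for $j=0$. Whenever \eqref{boot} holds, the identity
\[
h_p=(1+h_q^2)^{1/2}(Q+2b-2gh-2P/\rho)^{-1/2}
\]
bounds $|h|_{j+1,\beta}$. If $j\le1$, Lemma~\ref{lem:linear}(b) then bounds $|h_q|_{j+1,\beta}$, and \eqref{conj} bounds $|P|_{j+1,\beta}$. Hence \eqref{boot} holds for $j=2$, and $|h|_{3,\beta}\le C(N)$. The set is thus precompact in $\R\times X$. It is closed because $h_p\ge1/N$.
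\end{proof}

\section{Local bifurcation and global continuation}

We obtain the local curve and its continuation from a single choice of coordinates. Part (a) below is the Crandall--Rabinowitz theorem \cite{CR} in its analytic form \cite[Chapter~8]{BT}. Part (b) is a special case of \cite[Theorem~4.3]{SW}.

\begin{theorem}\label{thm:abstract}
Let $\mathscr V\subset\R\times X$ be a contractible open neighborhood of $(\lambda_*,0)$. Let $\mathcal G:\mathscr V\to Y$ be smooth, analytic near $(\lambda_*,0)$, and zero at every $(\kappa,0)\in\mathscr V$. Suppose that $D_w\mathcal G(\kappa,w)$ is Fredholm of index zero throughout $\mathscr V$, and that at $(\lambda_*,0)$
\[
\ker D_w\mathcal G=\R\varphi_*,\qquad D_{\kappa w}\mathcal G\,\varphi_*\notin\operatorname{Range}D_w\mathcal G .
\]
Let $\mathfrak b$ be a bounded linear functional with $\mathfrak b(\varphi_*)=1$.
\begin{enumerate}
\item[\rm(a)] Near $(\lambda_*,0)$, the zeros with $w\ne0$ are the points $(\kappa(s),w(s))$, $0<|s|<\varepsilon$, of an analytic curve with $\kappa(0)=\lambda_*$, $w(s)=s\varphi_*+O(s^2)$ and $\mathfrak b(w(s))=s$.
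\item[\rm(b)] In the closure, relative to $\mathscr V$, of the zeros with $w\ne0$, the component of $(\lambda_*,0)$ is noncompact or contains a point $(\kappa,0)$ with $\kappa\ne\lambda_*$.
\end{enumerate}
\end{theorem}

\begin{proposition}\label{prop:continue}
Under \eqref{root} we have $z_*\in\mathscr S$. If $\mathcal C\cap\Lambda=\{z_*\}$, then $\mathcal C$ is not compact.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:local} and Proposition~\ref{prop:continue}]
We verify the hypotheses of Theorem~\ref{thm:abstract}.

\step{Step 1. The domain.}
Choose an open interval $J\Subset\mathcal I$ containing $\lambda_*$, and $\chi\in C_c^\infty(\mathcal I)$ equal to one on $J$. The open set
\[
\{(\kappa,h)\in\R\times\mathcal U:\ \kappa\in J\ \text{ or }\ h_q\not\equiv0\}
\]
is star-shaped about $(\lambda_*,H_*)$. Let $\mathscr V$ be its image under the change of variable $w=h-\chi(\kappa)H(\kappa)$, and put $\mathcal G(\kappa,w)=\mathcal F(\kappa+2g\overline h_S,h)$. The points $(\kappa,0)\in\mathscr V$ are the laminar flows with $\kappa\in J$. The zeros with $w\ne0$ are precisely all the nonlaminar solutions.

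\step{Step 2. The linearization.}
We have
\[
D_w\mathcal G\,u=L_hu+g\overline u_S\,(0,0,1,\rho_+-\rho_-),
\]
which is Fredholm of index zero by Proposition~\ref{prop:fredholm}. At $(\lambda_*,0)$ its kernel contains $\varphi_*$. If $u$ is in the kernel, then $L_{H_*}u$ is independent of $q$. Hence $B_{H_*}(u_q,v)=-\langle L_{H_*}u,v_q\rangle=0$ for smooth $v\in V$, and $u_q$ is a multiple of $m_*\sin q$ by Lemma~\ref{lem:root}. After subtracting a multiple of $\varphi_*$, we may assume $u=u(p)$. Then $a^3u'$ is constant in each layer. The surface condition makes the upper constant zero, so $u_S=u_I$. The interface condition then makes the lower constant zero, and $u=0$.

The functional $\langle\cdot,\varphi_*\rangle$ vanishes on the range of $L_{H_*}$ and on constants, hence on the range of $D_w\mathcal G(\lambda_*,0)$. Thus \eqref{cross} is the required transversality.

\step{Step 3. The conclusions.}
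Part (a) gives the curve $h(s)=H(\kappa(s))+w(s)$, so $z_*\in\mathscr S$. The translation $T$ maps solutions to solutions, fixes $\kappa$ and $Q$, and reverses $\mathfrak b$. Local uniqueness gives the parity statements, and the expansions follow. If $\mathcal C\cap\Lambda=\{z_*\}$, then $\mathcal C$ lies in $\mathscr V$ and is the component in part (b). It is therefore noncompact.
\end{proof}

\section{Nodal geometry from the spectral gap}

The gap $\nu_1<\nu_2$ holds at waves and at laminar flows alike, so we treat both at once.

\begin{proposition}\label{prop:nodal}
Assume \eqref{root}. Then $\nu_1=0$ on $\mathcal C$, and every laminar flow on $\mathcal C$ is at a positive fundamental root. Moreover $z_*\in\mathscr S^+$, the identities \eqref{halves} hold, and the nonlaminar members of $\mathcal C^+$ satisfy \eqref{strict}.
\end{proposition}

\begin{proof}
At a nonlaminar solution, zero is an eigenvalue by \eqref{slope}. Hence $\nu_1=0$ or $\nu_2\le0$. By Lemma~\ref{lem:gap} these conditions are closed and mutually exclusive. They therefore split $\mathscr S$ into two closed sets, and
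\[
\mathscr N=\mathscr S\cap\{\nu_1=0\}
\]
is open and closed in $\mathscr S$. Lemma~\ref{lem:root} gives $z_*\in\mathscr N$, so $\mathcal C\subset\mathscr N$. The same lemma identifies the laminar points of $\mathscr N$ as positive fundamental roots.

At a nonlaminar point of $\mathscr N$, the slope $h_q$ is a first eigenfunction and has one strict sign on $\Omega^o$. The amplitude $\mathfrak b(h)=-\frac2\pi\int_0^\pi h_q(q,0)\sin q\,dq$ has the opposite strict sign. Define on $\mathscr N$
\[
\Pi z=z\quad\text{if }\mathfrak b\ge0,\qquad \Pi z=Tz\quad\text{if }\mathfrak b\le0 .
\]
This map is well defined and continuous, since $\mathfrak b$ vanishes only at laminar points and $T$ fixes them. As $(Th)_q(q,p)=-h_q(\pi-q,p)$, it sends nonlaminar points into $\mathscr S^+$. Such points are dense in $\mathscr N$, because $\mathscr N$ is open in $\mathscr S$. Hence $\Pi\mathscr N\subset\mathscr S^+$.

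It follows that $z_*\in\mathscr S^+$ and that the connected set $\Pi\mathcal C$ lies in $\mathcal C^+$. Since $\mathcal C^+\subset\mathcal C$ and $\mathfrak b\ge0$ on $\mathscr S^+$, we conclude that
\[
\mathcal C^+=\mathcal C\cap\{\mathfrak b\ge0\}.
\]
This gives \eqref{strict}. Together with $T\mathcal C=\mathcal C$ it gives \eqref{halves}.
\end{proof}

\section{Physical bounds along the components}

It remains to bound the speed in terms of $M$. We first bound it in terms of $M$ and $Q$, and then bound $Q$. Put $\ell=|p_0|$ and $\Gamma=1+\max|\gamma_\pm|$. Every solution with $M\le K$ satisfies
\begin{equation}\label{basic}
|b|\le\Gamma\ell,\qquad 0\le h\le K\ell,\qquad \sigma\ge1/K,\qquad Q-2gh\ge Q-2gh_S>0 .
\end{equation}

\subsection{A minimum principle for the pressure}

\begin{proposition}\label{prop:pressure}
Let $M\le K$, and define a step function $\omega(p)$ by
\[
\omega_-=2\Gamma,\qquad \omega_+=R\,(\omega_-+gK),\qquad R=\big((1+2\Gamma\ell K^2)/r\big)^{1/2}.
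\]
Then $P+\int_p^0\rho\omega\ge0$ throughout the fluid. Consequently
\begin{equation}\label{speedbound}
\sigma^2\le Q+2\Gamma\ell+2\omega_+\ell/r .
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{bc} and \eqref{basic}, $r\sigma_+^2\le\sigma_-^2+2\Gamma\ell\le(1+2\Gamma\ell K^2)\sigma_-^2$. Thus
\begin{equation}\label{ratio}
\sigma_+\le R\,\sigma_-\qquad\text{on the interface.}
\end{equation}

\step{Step 1. Two identities.}
We work in the variables $(x,y)$. There $\nabla p=(-h_q,1)/h_p$, and $\mathcal F_\pm=0$ reads $\Delta p=\gamma$. So $p$ is smooth inside each layer and $C^2$ up to its boundary. Let $n=\nabla p/\sigma$ be the upward unit normal to the streamlines, $\tau$ their unit tangent, and $k=-h_{qq}(1+h_q^2)^{-3/2}$ their curvature. The curvature vanishes on the bed and has the same value on both sides of the interface. Differentiating twice along a streamline gives
\[
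\sigma k=D^2p(\tau,\tau)=\gamma-D^2p(n,n).
\]
The function $f=P+\int_p^0\rho\omega$ is continuous on the closed fluid domain and vanishes on the surface. Since $P=\rho(Q/2+b(p)-gy-|\nabla p|^2/2)$, in each layer
\begin{equation}\label{fid}
\partial_nf=\rho\,(\sigma^2k-\omega\sigma-gn_y),\qquad
\Delta f=\rho\,(\gamma^2-\omega\gamma-|D^2p|^2).
\end{equation}

\step{Step 2. The location of the minimum.}
Suppose that $f$ attains its minimum at a point below the surface. The derivative $\partial_nf$ taken from above is nonnegative there. As $n_y>0$, we obtain
\begin{equation}\label{curv}
\sigma k>\omega,
\end{equation}
with the upper values of $\sigma$ and $\omega$ if the point is on the interface. This excludes the bed, where $k=0$. Inside a layer it gives $|D^2p|>\omega\ge2|\gamma|$. Then $\Delta f<0$ by \eqref{fid}, which is impossible at a minimum.

On the interface, the derivative $\partial_nf$ taken from below is nonpositive. By \eqref{fid}, \eqref{basic} and \eqref{ratio},
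\[
k\le\frac{\omega_-}{\sigma_-}+\frac g{\sigma_-^2}\le\frac{\omega_-+gK}{\sigma_-}\le\frac{\omega_+}{\sigma_+},
\]
contrary to \eqref{curv}. Hence the minimum lies on the surface, and $f\ge0$. Now $-P/\rho\le\omega_+\ell/r$, and \eqref{speed} gives \eqref{speedbound}.
\end{proof}

\subsection{Depth and the Bernoulli constant}

The next argument follows \cite[Section~6.3]{FMW}. The lower bound on the depth is theirs. For the upper bound we use a single comparison in the height variables.

\begin{proposition}\label{prop:Q}
Every nonlaminar solution with $M\le K$ satisfies
\begin{equation}\label{Qbound}
\Theta:=\delta(Q-2\Gamma\ell-2gK\ell)\le2\Gamma\ell+g^2\ell^2K^4 .
\end{equation}
\end{proposition}

\begin{proof}
We may assume $\Theta>2\Gamma\ell$. It suffices to prove
\[
\frac1{gK^2}\le H_{\max}\le\frac{\ell}{\sqrt{\Theta-2\Gamma\ell}} .
\]

\step{Step 1. The lower bound.}
Put $E=\int_\Omega\rho h_p^{-3}h_{qp}^2$. It is positive, since $h_q$ vanishes on the bed but not identically. The Cauchy--Schwarz inequality gives
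\[
h_q(q,t)^2\le\int_{p_0}^th_p^3\,dp\int_{p_0}^th_p^{-3}h_{qp}^2\,dp\le K^2H_{\max}\int_{p_0}^th_p^{-3}h_{qp}^2\,dp .
\]
Take $v=h_q$ in \eqref{slope} and use \eqref{square} and \eqref{traces}. We find
\[
E\le g\int_\T\big(\rho_+h_q(q,0)^2+(\rho_--\rho_+)h_q(q,p_I)^2\big)\,dq\le gK^2H_{\max}E .
\]

\step{Step 2. The upper bound.}
By \eqref{bc} and \eqref{basic}, $\sigma^2>\Theta$ at the top of each layer. Let
\[
\eta(p)=\int_{p_0}^p(\Theta+2\Gamma t)^{-1/2}\,dt,\qquad\text{so that}\quad \eta''=-\Gamma\eta'^3,\quad \eta'^{-2}\le\Theta .
\]
At a maximum of $h-\eta$ on $\overline\Omega$ we have $h_q=0$. If the maximum were at the top of a layer, then $h_p\ge\eta'$ from below, giving $\sigma^2=h_p^{-2}\le\Theta$. If it were inside a layer, then $h_p=\eta'$, $h_{qq}\le0$ and $h_{pp}\le\eta''$, giving
\[
0=\mathcal F_\pm=h_{qq}/h_p+h_{pp}/h_p^3+\gamma\le\gamma-\Gamma<0 .
\]
So the maximum is on the bed, and $H_{\max}\le\eta(0)\le\ell(\Theta-2\Gamma\ell)^{-1/2}$.
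\end{proof}

\subsection{Compactness and horizontal stagnation}

\begin{proof}[Proof of Theorem~\ref{thm:compact}]
A point of $\mathscr S$ with $M\le K$ is a limit of nonlaminar solutions with $M\le K+1$. Proposition~\ref{prop:Q} therefore bounds $Q$, which is positive by \eqref{basic}. Proposition~\ref{prop:pressure} then bounds $\sigma=|\nabla\psi|$, and $|h_q|\le K\sigma$. The sublevel is a closed subset of one of the compact sets of Proposition~\ref{prop:regular}. Finally, extend $\psi$ by constants above the surface and below the bed. The extension has Lipschitz constant $\max\sigma$, so $d_*\ge\min(|I_+|,|I_-|)/\max\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
Proposition~\ref{prop:nodal} gives the assertions up to \eqref{strict}. Both components are closed in $\mathscr S$, so Theorem~\ref{thm:compact} applies to their sublevels. If $\mathcal C$ contains a laminar flow other than $z_*$, that flow lies on $\mathcal C^+$ by \eqref{halves}, and (i) holds. Otherwise $\mathcal C$ is noncompact by Proposition~\ref{prop:continue}, so $M$ is unbounded on it. Since $M$ is invariant under $T$, it is unbounded on $\mathcal C^+$, which is (ii). When the positive fundamental root is unique, $\mathcal C\cap\Lambda=\{z_*\}$ and we are in the second case.
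\end{proof}

\end{document}
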